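\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{co}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\gs}{\mathfrak S}
\newcommand{\M}{\mathfrak M}
\newcommand{\N}{\mathfrak N}
\newcommand{\gA}{\mathfrak A}
\newcommand{\gG}{\mathfrak G}
\newcommand{\gL}{\mathfrak L}
\newcommand{\gT}{\mathfrak T}
\newcommand{\m}{\mathfrak m}
\newcommand{\fe}{\mathfrak e}
\newcommand{\upi}{{\underline\pi}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\loc}{\mathrm{loc}}
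\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}

\begin{document}

\title[The universal comparison of Kisin modules]{The universal comparison of Kisin modules for different uniformizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu proved that the Kisin modules attached to a semi-stable lattice by two uniformizers become isomorphic over a certain subring of $W(R)$. By work of Bhatt--Scholze and Du--Liu, they are isomorphic over the (logarithmic) prismatic coproduct $A$ of the two base rings. We prove that $A$ is universal: over any $(p,u)$-adically complete ring $B$, every tensor isomorphism between the two Kisin functors comes from a unique homomorphism $A\to B$. No compatibility with Frobenius is assumed. We deduce that, when the two base rings are distinct in $W(R)$, the smallest ring for which Liu's theorem holds has completion $A$, and that no noetherian subring of $W(R)$ suffices.
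\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$ and a complete discretely valued field $K$ of characteristic $0$ whose residue field $k$ is perfect of characteristic $p$. Write $G_K$ for its absolute Galois group and put $R=\varprojlim\cO_{\overline K}/p$. For $*\in\{\cris,\st\}$, let $\Rep^*$ be the category of $G_K$-stable $\Z_p$-lattices in crystalline, respectively semi-stable, representations with nonnegative Hodge--Tate weights.

Choose a uniformizer $\pi$, with Eisenstein polynomial $E=E(u)$, and a system $\upi\in R$ of $p$-power roots of $\pi$. The ring $\gs=W(k)[\![u]\!]$, with $\varphi(u)=u^p$, is identified by $u\mapsto[\upi]$ with a subring $\gs_\upi$ of $W(R)$. Kisin \cite{Kis} attaches to each $T\in\Rep^*$ a finite free $\varphi$-module $\M(T)$ over $\gs$ with $T=\Hom_{\gs,\varphi}(\M(T),W(R))$. In particular $\M(T)\subset T^\vee\otimes_{\Z_p}W(R)$. A second choice $\pi',\upi'$ gives a ring $\gs'=W(k)[\![u']\!]\simeq\gs_{\upi'}$ and a second functor $\M'$.

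Call a subring $B\subset W(R)$ containing $\gs_\upi$ and $\gs_{\upi'}$ a \emph{comparison ring} for $\Rep^*$ if
\[
B\cdot\M(T)=B\cdot\M'(T)\quad\text{in }T^\vee\otimes_{\Z_p}W(R),\quad\text{for all }T\in\Rep^*.
\]
The main theorem of Liu \cite[Theorems 1.0.1 and 2.2.1]{Liu} says that $W(R)$ is a comparison ring. It says more precisely that $\varphi^{-1}(\tilde\gs_{\upi,\upi'})$ is one for $\Rep^\st$ and $\varphi^{-1}(\gs_{\upi,\upi'})$ is one for $\Rep^\cris$, where $\tilde\gs_{\upi,\upi'}$ and $\gs_{\upi,\upi'}$ are obtained by intersecting $W(R)$ with certain subrings of $B^+_\cris$. Liu points out in \cite[Remark 2.2.2]{Liu} that he has no good description of these rings.

The strongest later form of the theorem that we know comes from prismatic $F$-crystals. Choose $g\in W(k)[u]$ with $g(\pi)=\pi'/\pi$, and form the $(p,u)$-adically completed $\delta$-rings
\[
A^\cris_{\pi,\pi'}=\gs[u']\Bigl\{\frac{u'-ug(u)}{E}\Bigr\}^\wedge,\qquad
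A^\st_{\pi,\pi'}=\gs[x]\Bigl\{\frac{x-g(u)}{E}\Bigr\}^\wedge ,
\]
where $\delta(u')=0$ in the first ring, and $\delta(x)=0$, $u'=ux$ in the second. They are the coproducts of $\gs$ and $\gs'$ in the prismatic and the logarithmic prismatic site of $\cO_K$. The theorems of Bhatt--Scholze \cite{BS23} and Du--Liu \cite{DL} give canonical isomorphisms
\begin{equation}\label{eq:can}
A^*_{\pi,\pi'}\otimes_\gs\M(T)\simeq A^*_{\pi,\pi'}\otimes_{\gs'}\M'(T).
\end{equation}

All these results exhibit a ring that is large enough. We determine which complete rings are large enough, and we find all the isomorphisms over them. Let $B$ be any commutative ring with ring maps $\gs\to B\leftarrow\gs'$. A \emph{comparison over $B$} is a family of $B$-linear isomorphisms $B\otimes_\gs\M(T)\simeq B\otimes_{\gs'}\M'(T)$ that is functorial in $T\in\Rep^*$ and compatible with tensor products. The ring $B$ need not carry a Frobenius or a Galois action, and it may have torsion and nilpotents.

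\begin{theorem}\label{main1}
Suppose that $B$ is $(p,u)$-adically complete. Base change of \eqref{eq:can} is a bijection
\[
\{\text{homomorphisms of $\gs\otimes_\Z\gs'$-algebras }A^*_{\pi,\pi'}\to B\}\longrightarrow\{\text{comparisons over }B\}.
\]
\end{theorem}

So the prismatic coproduct can be reconstructed from the two Kisin functors, regarded merely as functors to modules. There is no condition on $p$, $k$, the ramification of $K$, or the uniformizers. One may also replace one of the two rings by any oriented prism over $\cO_K$; see Theorem \ref{refined}.

Inside $W(R)$ we obtain the optimal form of Liu's theorem. There is a smallest comparison ring $\gs^*_{\min}$, generated over $\gs_\upi$ and $\gs_{\upi'}$ by the entries of all the change of basis matrices.

\begin{theorem}\label{main2}
Assume that $\gs_\upi\ne\gs_{\upi'}$.
\begin{enumerate}
\item The natural map $A^*_{\pi,\pi'}\to W(R)$ is injective, its image contains $\gs^*_{\min}$, and $A^*_{\pi,\pi'}$ is the $(p,u)$-adic completion of $\gs^*_{\min}$.
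\item A $(p,u)$-adically complete $\gs$-subalgebra of $W(R)$ is a comparison ring for $\Rep^*$ if and only if it contains $A^*_{\pi,\pi'}$.
\item No comparison ring is noetherian. In particular $\gs_{\upi,\upi'}$ and $\tilde\gs_{\upi,\upi'}$ are not noetherian.
\end{enumerate}
\end{theorem}

The existence of \eqref{eq:can} is an input to our proofs. The injectivity in (1) is due to Du and Liu when $\upi'$ is a suitable Galois conjugate of $\upi$ \cite[Corollary 2.4.5]{DL}. We know of no earlier universality or minimality result. Like the rings in \cite{Liu}, our rings serve all Hodge--Tate weights at once. For weights in a fixed range $\{0,\dots,r\}$ we find the exact answer modulo $(p,u)$ (Proposition \ref{prop:weights}), but we do not determine the smallest ring itself.

The proof of Theorem \ref{main1} rests on two constructions. First, the $\delta$-ring generated by a Kisin module of rank two is a union of Kisin modules, and their matrix coefficients span a dense submodule of the coproduct. Second, every horizontal section modulo $E$ can be recovered, modulo $(p,E)$, from a congruence modulo $p$ between $F$-crystals. This produces all the relations among matrix coefficients. It exploits the failure of exactness of Kisin's functor, for which see \cite[Example 4.1.4]{Liu}.

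In \S2 we recall what we need about $F$-crystals and state the refined theorem, which implies Theorem \ref{main1}. It is proved in \S3. In \S4 we deduce Theorem \ref{main2} and discuss bounded weights.

\section{Preliminaries and the refined theorem}

\subsection{Kisin modules and prismatic $F$-crystals}
We treat the two cases together. A \emph{prism} $(P,I)$ means an object, with $I$ principal, of the absolute prismatic site of $\cO_K$ if $*=\cris$, and of the strict absolute logarithmic prismatic site used in \cite[\S5]{DL} if $*=\st$. Arrows go in the direction of ring maps. Examples are $(\gs,(E))$ and $(W(R),\ker\theta)$, with log structures generated by $u$ and $[\upi]$ when $*=\st$. An \emph{$F$-crystal} is a crystal $\E$ of finite locally free modules on the site with an isomorphism $(\varphi^*\E)[1/I]\simeq\E[1/I]$. It has \emph{height $r$} if the matrix $F$ of $\varphi$ on $\E(\gs)$ and the matrix $E^rF^{-1}$ both have entries in $\gs$.

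\begin{theorem}[Bhatt--Scholze, Du--Liu]\label{review}
\leavevmode
\begin{enumerate}
\item There is a tensor anti-equivalence $T\mapsto\E_T$ from lattices in crystalline, respectively semi-stable, representations to $F$-crystals. The weights of $T$ lie in $\{0,\dots,r\}$ if and only if $\E_T$ has height $r$. In that case $\E_T(W(R))\subset T^\vee\otimes W(R)$, and for each $\upi$ the map $u\mapsto[\upi]$ identifies $\E_T(\gs)$ with $\M(T)$.
\item For every prism $(P,I)$ the coproduct $A_P$ of $\gs$ and $P$ exists. It is $(p,I)$-completely faithfully flat over $P$, and it commutes with completed base change in $P$. Consequently $F$-crystals are described by descent data on $\gs$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1) see \cite[Theorem 1.2 and \S7]{BS23} and \cite[Theorem 5.0.18]{DL}. The identification with $\M(T)$ follows from the uniqueness of Kisin modules \cite[Proposition 2.1.12]{Kis}. For (2), lift $\pi$ to an element $f$ of $P$, respectively of its log structure. Then $A_P$ is the prismatic envelope of $(I,u-f)$ in $P[u]$, respectively of $(I,x-1)$ in $P[x^{\pm1}]$ with $u=fx$, and \cite[Proposition 3.13]{BS22} applies. See also \cite[Example 2.6]{BS23} and \cite[Lemma 4.1.8, Proposition 5.0.16]{DL}.
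\end{proof}

\subsection{A refinement of Theorem \ref{main1}}
Let $(P,I)$ be a prism. Define $Q(P)$ to be the abelian group generated by biadditive symbols $[m,\mu]$, where $\E$ runs over all $F$-crystals, $m\in\E(\gs)$ and $\mu\in\E(P)^\vee$, subject to
\begin{equation}\label{eq:rel}
[f(m),\mu]=[m,\mu\circ f]
\end{equation}
for every morphism $f$ of $F$-crystals. The rules
\[
(\alpha\otimes\beta)[m,\mu]=[\alpha m,\beta\mu],\qquad [m_1,\mu_1][m_2,\mu_2]=[m_1\otimes m_2,\mu_1\otimes\mu_2]
\]
make $Q(P)$ a commutative $\gs\otimes_\Z P$-algebra. This is the usual ring of abstract matrix coefficients from Tannakian theory \cite{Del}. Both $\E(\gs)$ and $\E(P)$ base change to $\E(A_P)$, so evaluating $\mu$ on $m$ defines an algebra map $\ev:Q(P)\to A_P$.

\begin{theorem}\label{refined}
For every prism $(P,I)$ and every $n\geq1$, the map
\[
\ev:Q(P)/(p,I)^nQ(P)\longrightarrow A_P/(p,I)^nA_P
\]
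is an isomorphism.
\end{theorem}

\begin{co}\label{co:univ}
Let $B$ be a $(p,I)$-adically complete $\gs\otimes_\Z P$-algebra. Functorial families of $B$-linear maps $\eta:B\otimes_\gs\E(\gs)\to B\otimes_P\E(P)$ correspond bijectively to $\gs\otimes_\Z P$-linear maps $A_P\to B$. The tensor isomorphisms correspond to the algebra maps.
\end{co}

\begin{proof}
The formula $[m,\mu]\mapsto\mu(\eta(m))$ identifies functorial families with linear maps $Q(P)\to B$. The algebra maps correspond to the families compatible with tensor products and the unit, and these are isomorphisms because $F$-crystals have duals. As $B$ is complete, Theorem \ref{refined} allows us to replace $Q(P)$ by $A_P$.
\end{proof}

Theorem \ref{main1} follows by applying the corollary with $\gs'$ in the role of $\gs$ and with $P=\gs$. Indeed, every lattice has a Tate twist in $\Rep^*$, so a comparison extends uniquely to all $F$-crystals.

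\begin{remark}
\leavevmode
\begin{enumerate}
\item One may take for $P$ the ring $W(k')[\![u']\!]$ attached to a uniformizer of a finite extension $K'/K$, with log structure generated by $(u')^{e(K'/K)}$ if $*=\st$. Then $\E_T(P)$ is the Kisin module of $T|_{G_{K'}}$, again by \cite[Proposition 2.1.12]{Kis}. So Corollary \ref{co:univ} also gives the universal form of the base change theorem \cite[Theorem 3.2.1]{Liu}.
\item For $P=\gs$, the corollary says that every functorial symmetry of the modules $\M(T)$ comes from the self-coproduct of $\gs$. One such symmetry, a $\mu_p$-equivariance, is exploited by Bhatt, Gee and Kisin in \cite{BGK}.
\end{enumerate}
\end{remark}

\subsection{Some facts on the self-coproduct}\label{subsec:facts}
Until the end of \S3 we work with $A:=A_\gs$. We regard the first map $\gs\to A$ as an inclusion, and we write the second as $\alpha\mapsto\alpha'$, with image $\gs'$. A prime never denotes a derivative. Scale $E$ by a unit of $W(k)$ so that $E(0)=p$, and put $\m=(p,u)\subset\gs$. The $\gs$-algebra $A$ is topologically generated by the $\delta^i(z)$, $i\geq0$, where
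\[
u'=u+Ez\quad(*=\cris),\qquad u'=u(1+Ez)\quad(*=\st).
\]
The element $\kappa:=E'/E$ is a unit, and $\m A=(p,u')A$. Let $\Delta:A\to\gs$ be the codiagonal and $J$ its kernel. Then $A=\gs\oplus J$, and $J$ is a closed $\delta$-stable ideal containing $z$ and $\kappa-1$.

We use the following known description \cite[\S2]{GMW}; see also \cite[\S2]{DL}:
\begin{equation}\label{eq:pd}
\bar A:=A/EA=\Bigl(\bigoplus_{i\geq0}\cO_K\,\gamma_i(z)\Bigr)^\wedge_p,\qquad\gamma_i(z)=z^i/i!.
\end{equation}
Put $\bar A_{\le n}=\bigoplus_{i\le n}\cO_K\gamma_i(z)$. The triple coproduct is $A\widehat\otimes_\gs A$.

Being complete and completely flat, $A$ is the $\m$-adic completion of a free $\gs$-module. Let $\ord$ be the $\m$-adic order on $A$, or on a finite free $A$-module. Since $\mathrm{gr}_\m A$ is free over the domain $\mathrm{gr}_\m\gs$, we have
\begin{equation}\label{eq:ord}
\ord(\alpha x)=\ord(\alpha)+\ord(x)\qquad(\alpha\in\gs).
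\end{equation}
Also $\ord\varphi(x)\geq\ord x$, and $\ord\varphi^j(E)=1$ for all $j\geq0$. For $j\geq1$, the image of $\varphi^j(E)$ in $\cO_K$ is $p$ times a unit.

We identify an $F$-crystal with its value $\M$ on $\gs$, equipped with $\varphi:\M\to\M[1/E]$ and the descent datum. We write the descent datum as a map $m\mapsto m'$ from $\M$ to $\M_A:=A\otimes_\gs\M$, with $(\alpha m)'=\alpha'm'$. For a basis $\mathbf e$ of $\M$ we have $\varphi(\mathbf e)=\mathbf eF$ and $\mathbf e=\mathbf e'X$ with $X$ invertible over $A$. The conditions on $X$ are
\begin{equation}\label{eq:X}
XF=F'\varphi(X),\qquad X_{13}=X_{23}X_{12},
\end{equation}
where subscripts denote pullbacks to the triple coproduct. For $\mu\in\M^\vee$, let $\mu'$ be the $A$-linear form on $\M_A$ with $\mu'(m')=\mu(m)'$. The elements $\ev([m,\mu])=\mu'(m)$ are the \emph{coefficients} of $\M$. We denote by
\[
\Psi_\mu:\M/E\M\to\bar A
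\]
the $\cO_K$-linear map induced by $m\mapsto\mu'(m)$.

\begin{lemma}\label{lem:degree}
We have $\varphi(J)\subset EJ$. If $\M$ has height $n$, then each $\Psi_\mu$ takes values in $\bar A_{\le n}$.
\end{lemma}

\begin{proof}
We claim that if $x\in A$ and $E^nx$ lies in the ring generated by $\gs$, $\gs'$ and $\varphi(A)$, then $x\bmod E$ lies in $\bar A_{\le n}$.

Let $D$ be the image of $\gs[1/p][Ez]$ in the Banach algebra $(A/E^{n+1}A)[1/p]$. It is finite dimensional over $W(k)[1/p]$, hence closed. It contains $u'$, and so $\gs'$. For $j\geq1$ it contains $\varphi^j(z)=\varphi^j(Ez)/\varphi^j(E)$, since the numerator lies in $\gs[Ez]$ and the denominator is a unit of $\gs[1/p]/E^{n+1}$. Each $\varphi(\delta^i(z))$ is a polynomial over $\Q$ in these elements, so $D$ contains the image of $\varphi(A)$. Thus $E^nx=\sum_{i\le n}\alpha_iz^i$ in the Banach algebra, with $\alpha_i\in\gs[1/p]$. The powers of $z$ are linearly independent over $K$ in $\bar A[1/p]$. Dividing repeatedly by $E$, we find that $E^n$ divides every $\alpha_i$ and that $x\bmod E$ is a polynomial in $z$ of degree at most $n$. This proves the claim.

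For $x\in J$, the case $n=0$ shows that $\varphi(x)\bmod E$ is a constant. The constant is $0$, as one sees by applying $\Delta$. So $\varphi(x)\in EA\cap J=EJ$. The second assertion follows from the claim and the identity $E^nX=F'\varphi(X)(E^nF^{-1})$.
\end{proof}

Since $\varphi^j(E')-\varphi^j(E)\in\m^{p^j}A$, formula \eqref{eq:ord} gives $\ord(\varphi^j(\kappa)-1)\geq p^j-1$. Hence every product $\prod_{j\geq0}\varphi^j(\kappa)^{n_j}$ with $n_j\in\Z$ converges to a unit in $1+J$. It satisfies the cocycle condition in \eqref{eq:X}, because each factor does. In particular, put
\[
a=\prod_{j\geq0}\varphi^j(\kappa),\qquad\text{so that}\quad a=\kappa\varphi(a).
\]
Then $\gT=\gs t$, with $\varphi(t)=Et$ and $t=at'$, is an invertible $F$-crystal. Modulo $p$ we have $a^{1-p}\equiv\kappa$. So the element $\omega:=Et^{1-p}$ of $\gT^{\otimes(1-p)}$ satisfies
\begin{equation}\label{eq:omega}
\varphi(\omega)\equiv\omega,\qquad\omega'\equiv\omega\pmod p.
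\end{equation}

\section{The proof of the refined theorem}

\subsection{$F$-crystals with many coefficients}
Put $h=u$ if $*=\cris$, and $h=0$ if $*=\st$. We begin with an extension of $\gT$ by the unit object. In the semi-stable case, the element $b$ below is a form of the prismatic logarithm of $u'/u$ of Bhatt and Lurie \cite[\S2]{BL}.

\begin{lemma}\label{lem:b}
There is $b\in J$ such that the formulas
\[
\varphi(y)=Ey+h,\qquad y=ay'+b
\]
make $\gs\oplus\gs y$ an $F$-crystal of height $1$, and $b\bmod E$ lies in $\cO_K^\times z$.
\end{lemma}

\begin{proof}
The conditions \eqref{eq:X} read
\begin{equation}\label{eq:b}
Eb=\varphi(b)+\varphi(a)h'-h,\qquad b_{13}=b_{12}+a_{12}b_{23}.
\end{equation}
It is enough to solve them with $b\in J$ and $b\notin\m A$. Indeed, Lemma \ref{lem:degree} then shows that $b\bmod E$ lies in $\cO_Kz$, and the factor must be a unit. Let $\psi=E^{-1}\varphi:J\to J$ and $E_i=E\varphi(E)\cdots\varphi^i(E)$.

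Suppose that $*=\cris$. Put $b_0=(\varphi(a)u'-u)/E=z+u'\psi(a-1)\in J$, and
\[
b_i=\psi^i(b_0)=\frac{\varphi^{i+1}(a)(u')^{p^i}-u^{p^i}}{E_i}=a\Bigl(\frac{u^{p^i}}{E_i}\Bigr)'-\frac{u^{p^i}}{E_i}.
\]
The middle expression gives $\ord b_i\geq p^i-i-1$. The last one shows that $b_i$ satisfies the cocycle condition. So $b=\sum_ib_i$ converges and solves \eqref{eq:b}, and $b=\psi(b)+z+u'\psi(a-1)$. If $b$ were in $\m A\cap J=\m J$, then $\psi(b)$ would be in $\m J$ and $z$ would be in $\m A$, contrary to \eqref{eq:pd}.

Suppose that $*=\st$. Put $x=1+Ez$, so that $\varphi(x)=x^p$, and let $b_i=\psi^i(z)=(x^{p^i}-1)/E_i$. Then
\[
\varphi^{i+1}(E)\,b_{i+1}=\bigl(1+x^{p^i}+\dots+x^{(p-1)p^i}\bigr)\,b_i.
\]
Both $\varphi^{i+1}(E)$ and the sum in parentheses are congruent to $p$ modulo $\m^{i+1}A$. So $\ord(b_{i+1}-b_i)\geq i$, and $b=\lim b_i$ exists and satisfies $Eb=\varphi(b)$. Modulo $E$, the same identity shows that $b_{i+1}\in\cO_K^\times b_i$. Hence no $b_i$ lies in $\m A$, and neither does $b$. The cocycle condition is the limit of
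\[
(b_i)_{13}=(b_i)_{12}+\bigl(x^{p^i}E_i'/E_i\bigr)_{12}\,(b_i)_{23}.\qedhere
\]
\end{proof}

Give the polynomial ring $\gs[1/p][y]$ the Frobenius $\varphi(y)=Ey+h$, and let $\delta(f)=(\varphi(f)-f^p)/p$. For an element $x$ of a $\delta$-ring and an integer $j=\sum j_ip^i$ with $0\le j_i<p$, write
\[
x^{\{j\}}=\prod_i\delta^i(x)^{j_i}.
\]
Since $\varphi$ preserves degrees, $y^{\{j\}}$ has degree $j$ and leading coefficient in $\pm p^\Z$. Define
\[
\gA_n=\bigoplus_{j\le n}\gs\,y^{\{j\}},\qquad\gA=\bigcup_n\gA_n,
\]
and let $\lambda:\gA\to\gs$ be the coefficient of $y^{\{0\}}=1$ in this basis. The construction is modelled on the ring of integer-valued polynomials, which is generated as a $\delta$-ring by an element fixed by $\varphi$. It is closely related to Drinfeld's group scheme $G_\Sigma$ \cite{Dri}.

\begin{prop}\label{prop:An}
The module $\gA_n$ is an $F$-crystal of height $n$, and the map $\Psi_\lambda:\gA_n/E\gA_n\to\bar A_{\le n}$ is bijective.
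\end{prop}

\begin{proof}
\emph{The Frobenius.} Give $y_i=\delta^i(y)$ the weight $p^i$, and let $U_n$ be the $\gs$-span of all monomials in the $y_i$ of weight at most $n$. The sum and product rules for $\delta$ give $\delta(U_n)\subset U_{pn}$. So $\varphi(y_i)=\delta^i(Ey+h)\in U_{p^i}$, and $\varphi(U_n)\subset U_n$. The relation $y_i^p=\varphi(y_i)-py_{i+1}$ expresses a monomial divisible by $y_i^p$ through monomials of smaller weight and one monomial of the same weight with fewer factors. By induction $U_n=\gA_n$. Thus $\gA_n$ is stable under $\varphi$, and $\gA$ is the $\delta$-ring generated by $\gs$ and $y$.

The matrix $F$ of $\varphi$ on $\gA_n$ is triangular with diagonal $1,E,\dots,E^n$, so $F^{-1}$ has entries in $\gs[1/E]$. As $E^ny^j=E^{n-j}(\varphi(y)-h)^j$ for $j\le n$, the matrix $E^nF^{-1}$ also has entries in $\gs[1/p]$. Hence it has entries in $\gs$.

\emph{The descent datum.} In $A[1/p][y]$, the element $y'=a^{-1}(y-b)$ satisfies $\varphi(y')=E'y'+h'$. The $A$-span of the $y^{\{j\}}$ is the $\delta$-ring generated by $A$ and $y$, and the $A$-span of the $(y')^{\{j\}}$ is the $\delta$-ring generated by $A$ and $y'$. These rings coincide. Taking the elements of degree at most $n$, we see that $y^{\{j\}}\mapsto(y')^{\{j\}}$ identifies the two pullbacks of $\gA_n$ to $A$. This identification commutes with $\varphi$ and satisfies the cocycle condition, since after inverting $p$ both can be checked on the algebra generator $y$.

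\emph{The coefficients.} Modulo $u$, the form $\lambda$ is the $\varphi$-equivariant ring map $\gA\to W(k)$ given by $u,y\mapsto0$. So $\lambda'$ induces a $\varphi$-equivariant $A$-algebra map $\gA_A\to A/u'A$ with $y'\mapsto0$ and $y\mapsto b$. The target is $p$-torsion free, so this map commutes with $\delta$. Therefore
\[
\lambda'(y^{\{j\}})\equiv b^{\{j\}}\pmod{\m A}.
\]
By Lemma \ref{lem:degree}, $\Psi_\lambda$ maps $\gA_n/E\gA_n$ to $\bar A_{\le n}$, and both are free of rank $n+1$ over $\cO_K$. It therefore suffices to show that the $b^{\{j\}}$ are linearly independent in $A/\m A$.

By \eqref{eq:pd}, we have $A/\m A=k[t_0,t_1,\dots]/(t_0^p,t_1^p,\dots)$ with $t_i=\gamma_{p^i}(z)$. So $\Omega=J/(J^2+\m J)$ has infinite dimension over $k$, and the graded ring of $A/\m A$ for the $J$-adic filtration is $\mathrm{Sym}(\Omega)/(v^p:v\in\Omega)$. For $x_1,x_2\in J$ and $\alpha\in A$ we have
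\[
\delta(x_1+x_2)\equiv\delta(x_1)+\delta(x_2),\qquad\delta(\alpha x_1)\equiv\varphi(\alpha)\delta(x_1)\pmod{J^2}.
\]
Thus $\delta$ induces a Frobenius-semilinear endomorphism of $\Omega$. The $\delta^i(z)$ span $\Omega$. A linear relation among them would make $\Omega$ finite dimensional, so they form a basis. In $\Omega$ we have $b\in k^\times z$ by Lemma \ref{lem:b}, so the $\delta^i(b)$ also form a basis. Hence the $b^{\{j\}}$ give a basis of the graded ring, and they are linearly independent in $A/\m A$.
\end{proof}

Let $\M_1,\M_2$ be $F$-crystals and $\alpha\in\{p,E\}$. An $\gs$-linear map $f:\M_1\to\M_2$ is \emph{horizontal modulo $\alpha$} if $f(m')\equiv f(m)'$ modulo $\alpha$ for all $m$. We call $f$ a \emph{morphism modulo $p$} if it is horizontal modulo $p$ and commutes with $\varphi$ modulo $p\M_2[1/E]$.

\begin{co}\label{co:yoneda}
Let $\M$ have height $n$ and let $\mu\in\M^\vee$. There is a linear map $s:\M\to\gA_n$, horizontal modulo $E$, with $\lambda\circ s\equiv\mu\pmod E$.
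\end{co}

\begin{proof}
Let $s$ lift $\Psi_\lambda^{-1}\Psi_\mu$, and work modulo $E$. Then $\lambda'\circ s=\mu'$ on $\M_A$, and applying $\Delta$ gives $\lambda\circ s=\mu$. On the triple coproduct we get $\lambda_3s_1=\mu_3=\lambda_3s_2$. For $m\in\M$, write $s(m')-s(m)'=\sum_j\alpha_j(y^{\{j\}})'$ with $\alpha_j\in\bar A$. The identity $\lambda_3(s_1-s_2)(m_2)=0$ says that
\[
\sum_j\alpha_j\otimes\Psi_\lambda(y^{\{j\}})=0\quad\text{in }\bar A\widehat\otimes_{\cO_K}\bar A.
\]
The $\Psi_\lambda(y^{\{j\}})$ form a basis of a direct summand of $\bar A$, so every $\alpha_j$ is zero.
\end{proof}

\subsection{Horizontal sections and congruences modulo $p$}
For an integer $L$, define $\gL=\gs\ell_0\oplus\gs\ell_1$ by
\[
\varphi(\ell_0)=E^L\ell_1,\qquad\varphi(\ell_1)=E^{-1}\ell_0,\qquad\ell_i=x_i\ell_i',
\]
where
\[
x_0=\prod_{j\geq0}\varphi^{2j}\bigl(\kappa^{-1}\varphi(\kappa)^L\bigr),\qquad x_1=\kappa^L\varphi(x_0).
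\]
We have $x_0=\kappa^{-1}\varphi(x_1)$, so \eqref{eq:X} holds and $\gL$ is an $F$-crystal. Moreover, by Lemma \ref{lem:degree},
\begin{equation}\label{eq:ell}
\ell_0/E=\varphi(x_1)\,(\ell_0/E)',\qquad\varphi(x_1)\in1+EA.
\end{equation}
Put $\gL^+=\gL\otimes\gT^{\otimes(1-p)}$ and $\ell^+=\ell_0\otimes t^{1-p}$. The vector $\ell^+$ is part of a basis of $\gL^+$.

\begin{prop}\label{prop:key}
Let $\M$ be an $F$-crystal, and let $s\in\M$ satisfy $s'\equiv s$ modulo $E\M_A$. For every sufficiently large $L$ there are an $F$-crystal $\N$, a surjective morphism $\pr:\N\to\gs$, and a morphism modulo $p$, $\rho:\N\to\M\otimes\gL^+$, such that
\[
\rho(x)\equiv\pr(x)\,s\otimes\ell^+\pmod{(p,E)}\qquad\text{for all }x\in\N.
\]
\end{prop}

\begin{proof}
Fix a basis of $\M$, with Frobenius matrix $F$. Choose $r\geq0$ such that $E^rF$ has entries in $\gs$. Put $N=r+1$, and let $L\geq2r+p+2$. We construct $\N$ as an extension of $\gs$ by $\gG=\M\otimes\gL=\M\ell_0\oplus\M\ell_1$.

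The subscript $\loc$ means that all $\varphi^j(E)$, $j\geq0$, have been inverted. Both $\varphi$ and $m\mapsto m'$ extend to $\gG_\loc$, and the map $d(m)=m-m'$ commutes with $\varphi$. The operator $\Phi=\varphi^2$ preserves $\M_\loc\ell_0$, and its matrix there is
\begin{equation}\label{eq:Phi}
E^{-N}\varphi(E)^{L-r}G,\qquad\text{where }G=(E^rF)\,\varphi(E^rF)\text{ has entries in }\gs.
\end{equation}
Put $m_0=s\otimes\ell_0/E$. By the hypothesis on $s$ and \eqref{eq:ell}, we have $d(m_0)\in\gG_A$.

\emph{Step 1: removing polar parts.}
Let $\mathcal R$ be the ring of power series over $W(k)[1/p]$ that converge on the disc $|u|\le|\pi|$, with its multiplicative Gauss norm. All $\varphi^j(E)$ have norm $|p|$, and they are units of $\mathcal R$ for $j\geq1$. So $\gs_\loc\subset\mathcal R[1/E]$, and $\varphi$ maps $\gs_\loc$ into $\mathcal R$ without increasing norms.

By Weierstrass division, each $x\in E^{-N}\mathcal R$ is uniquely the sum of an element of $\mathcal R$ and a \emph{polar part} $f/E^N$, where $f$ is a polynomial with $\deg f<\deg E^N$. Both summands have norm at most $\|x\|$. If $\|f/E^N\|\le|p|^i$, then the bound on the degree gives $f\in p^iW(k)[u]$.

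Working coordinatewise, let $w_{i+1}$ be the polar part of $\Phi(m_i)$, and put
\[
m_{i+1}=\Phi(m_i)-w_{i+1}\qquad(i\geq0).
\]
As $L-r-N\geq2$, formula \eqref{eq:Phi} gives $\|\Phi(m)\|\le|p|^2\|m\|$ on $\M_\loc\ell_0$. Since $\|m_0\|\le|p|^{-1}$, induction shows that for $i\geq1$ both $m_i$ and $w_i$ have norm at most $|p|^{2i-1}\le|p|^i$, and that
\[
w_i\in p^iE^{-N}\M\ell_0,\qquad m_i\in\M_\loc\ell_0.
\]
For $i\geq1$ the element $m_i$ has no pole at $\pi$. So $\alpha_im_i\in\M\ell_0$ for some product $\alpha_i$ of elements $\varphi^j(E)$ with $j\geq1$.

\emph{Step 2: the cocycle.}
Put $c_i=d(m_i)$, so that
\begin{equation}\label{eq:ci}
c_{i+1}=\Phi(c_i)-d(w_{i+1}).
\end{equation}
We claim that $c_i\in\M_A\ell_0$. This holds for $i=0$. If it holds for $i$, then $E^Nc_{i+1}\in\M_A\ell_0$ by \eqref{eq:ci}. Also $\alpha_{i+1}c_{i+1}\in\M_A\ell_0$, because $\alpha_{i+1}'/\alpha_{i+1}$ is a unit of $A$. As $\alpha_{i+1}$ is a nonzerodivisor on $\bar A$, the claim follows. Now multiply \eqref{eq:ci} by $E^N$ and use \eqref{eq:ord} and \eqref{eq:Phi}. We get
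\[
\ord c_{i+1}\geq\min(\ord c_i+2,\ i+1-N).
\]
Hence $\ord c_i\to\infty$, and we can define
\[
c=\sum_{i\geq0}c_i,\qquad C=c+\varphi(c),\qquad w=-m_0+\sum_{i\geq1}w_i\in E^{-N}\gG.
\]
Here $C\in\gG_A$, because $L\geq r$. Summing \eqref{eq:ci} gives
\begin{equation}\label{eq:C}
\varphi(C)-C=\Phi(c)-c=d(w).
\end{equation}
Each $c_i$ and each $\varphi(c_i)$ is a coboundary after localization, hence an additive cocycle. Passing to the limit, we get $C_{13}=C_{12}+C_{23}$. Together with \eqref{eq:C}, this says that
\[
\N=\gG\oplus\gs\fe,\qquad\varphi(\fe)=\fe+w,\qquad\fe=\fe'+C
\]
is an $F$-crystal. Let $\pr$ be the coefficient of $\fe$.

\emph{Step 3: reduction modulo $p$.}
We have $\gG_\loc/p=\gG\otimes_\gs k(\!(u)\!)$. Let $v$ be the $u$-adic valuation on it defined by the lattice $\gG/p$, normalized by $v(E)=1$. On the $\ell_0$-component $v(\varphi(m))\geq pv(m)+L-r$, and on the $\ell_1$-component $v(\varphi(m))\geq pv(m)-r-1$. Since $v(m_0)\geq-1$, our choice of $L$ gives $v(\varphi^j(m_0))\geq r+1+j$ for all $j\geq1$. So the series
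\[
\bar m=\sum_{j\geq0}\varphi^j(m_0)
\]
converges in $\gG_\loc/p$, and $\bar m-m_0\in\gG/p$. All the $w_i$ vanish modulo $p$. Thus $w=-m_0$ and $m_i=\Phi^i(m_0)$ modulo $p$, and consequently
\[
\varphi(\bar m)=\bar m+w,\qquad d(\bar m)=C\qquad\text{modulo }p.
\]
So the map $\N/p\to E^{-1}(\gG/p)$ that is the identity on $\gG/p$ and sends $\fe$ to $\bar m$ commutes with $\varphi$ and with the descent data. Tensor its values with $\omega=Et^{1-p}$, and lift the result to an $\gs$-linear map $\rho:\N\to\M\otimes\gL^+$. By \eqref{eq:omega}, $\rho$ is a morphism modulo $p$. Modulo $(p,E)$ it kills $\gG$ and sends $\fe$ to $m_0\otimes\omega=s\otimes\ell^+$.
\end{proof}

\subsection{The proof of Theorem \ref{refined}}
Let $Q=Q(\gs)$ and $\bar Q=Q/\m Q$, where $\m$ acts through the first factor. In $\bar Q$, the symbol $[m,\mu]$ depends only on $m$ modulo $\m$ and on $\mu$ modulo $p$.

\begin{lemma}\label{lem:relations}
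The following hold in $\bar Q$.
\begin{enumerate}
\item Relation \eqref{eq:rel} holds for every morphism modulo $p$.
\item The symbol $[m,\mu]$ depends only on $\mu$ modulo $(p,E)$.
\item Relation \eqref{eq:rel} holds for every linear map that is horizontal modulo $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $f:\M_1\to\M_2$ be a morphism modulo $p$, and put
\[
\M_3=\{(m_1,m_2)\in\M_1\oplus\M_2:m_2\equiv f(m_1)\bmod p\}.
\]
This module is finite free. As $f$ is compatible modulo $p$ with both structures, the descent datum and the Frobenius isomorphism of $\M_1\oplus\M_2$ restrict to isomorphisms for $\M_3$. So $\M_3$ is an $F$-crystal, and the projections $q_1,q_2$ are morphisms. Since $\mu q_2\equiv\mu fq_1$ modulo $p$, we get
\[
[f(m),\mu]=[(m,f(m)),\mu q_2]=[(m,f(m)),\mu fq_1]=[m,\mu f].
\]

(2) The map $m\mapsto m\otimes\omega$ is a morphism modulo $p$. By (1),
\[
[m,E\mu]=[Em\otimes t^{1-p},\mu\otimes t^{p-1}]=0.
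\]

(3) Let $s:\M_1\to\M_2$ be horizontal modulo $E$. Choose $L$ so large that Proposition \ref{prop:key} applies both to $s\in\M_1^\vee\otimes\M_2$ and to $\mathrm{Id}\in\M_2^\vee\otimes\M_2$. Choose $\nu\in(\gL^+)^\vee$ with $\nu(\ell^+)=1$. Let $\N,\pr,\rho$ be given by the proposition for $s$, and let $\fe\in\N$ satisfy $\pr(\fe)=1$. Tensoring $\rho$ with $\M_1$ and contracting gives a morphism modulo $p$
\[
\tilde\rho:\M_1\otimes\N\to\M_2\otimes\gL^+,\qquad\tilde\rho(m\otimes x)\equiv\pr(x)\,s(m)\otimes\ell^+\pmod{(p,E)}.
\]
Applying (1) to $\tilde\rho$, then (2), and then \eqref{eq:rel} to $\mathrm{Id}\otimes\pr$, we find
\[
[s(m)\otimes\ell^+,\mu\otimes\nu]=[m\otimes\fe,(\mu\otimes\nu)\tilde\rho]=[m\otimes\fe,\mu s\otimes\pr]=[m,\mu s].
\]
The same identity for the map $\mathrm{Id}$ and the element $s(m)$ shows that the left side equals $[s(m),\mu]$.
\end{proof}

We now show that $\ev:\bar Q\to A/\m A$ is bijective. It is surjective by Proposition \ref{prop:An} and \eqref{eq:pd}. Consider an element of its kernel. Using direct sums, we can write it as a single symbol $[m,\mu]$ with $m\in\M$. The symbol $[t,t^{-1}]$ is a unit of $Q$, and multiplying by it replaces $\M$ by $\M\otimes\gT$. So we may assume that $\M$ has height $n$ for some $n$. Take $s:\M\to\gA_n$ as in Corollary \ref{co:yoneda}. By Lemma \ref{lem:relations},
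\[
[m,\mu]=[m,\lambda s]=[s(m),\lambda].
\]
Thus $\Psi_\lambda(s(m))$ vanishes modulo $\pi$. By Proposition \ref{prop:An} we have $s(m)\in\m\gA_n$, so the symbol is zero in $\bar Q$.

Passing to dual $F$-crystals gives an involution $[m,\mu]\mapsto[\mu,m]$ of $Q$. It exchanges the two $\gs$-structures, and under $\ev$ it corresponds to the exchange of the two factors of $A$. So $\ev$ is also bijective modulo the maximal ideal of the second factor $P=\gs$. A map from a module to a flat module over an artinian local ring is bijective if it is so modulo the maximal ideal. This proves Theorem \ref{refined} for $P=\gs$.

Finally let $(P,I)$ be arbitrary. For a map of prisms $P\to P_1$, the presentation of $Q(P)$ gives $Q(P_1)=Q(P)\otimes_PP_1$. By Theorem \ref{review}(2), the map in Theorem \ref{refined} therefore commutes with base change in $P$. So the theorem holds for every prism that receives a map from $\gs$, and in particular for $P_1=A_P$. Since $P/(p,I)^n\to P_1/(p,I)^n$ is faithfully flat, it holds for $P$. This completes the proofs of Theorems \ref{refined} and \ref{main1}.\qed

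\section{Applications to subrings of $W(R)$}

We return to two choices $\upi,\upi'$ and write $A_{\pi,\pi'}$ for $A^*_{\pi,\pi'}$. Let $G_\infty$ and $G'_\infty$ be the stabilizers of $\upi$ and $\upi'$ in $G_K$.

\subsection{The embedding in $W(R)$}

\begin{lemma}\label{lem:kummer}
If the orbit of $\upi$ under $G'_\infty$ is finite, then $\upi'/\upi\in k^\times$. In particular $\gs_\upi=\gs_{\upi'}$.
\end{lemma}

\begin{proof}
Let $\chi$ be the cyclotomic character, and let $c,c':G_K\to\Z_p(1)$ be the Kummer cocycles of $\upi,\upi'$. By hypothesis there is a finite extension $K_1/K$ such that $c'(\sigma)=0$ implies $c(\sigma)=0$ for $\sigma\in G_{K_1}$. Let $H$ be the kernel of $\chi$ on $G_{K_1}$. A cocycle $G_{K_1}\to\Q_p(1)$ that vanishes on $H$ factors through an abelian group, so it is a multiple of $\chi-1$.

The classes of $c$ and $c'$ in $H^1(G_{K_1},\Q_p(1))=\Q_p\otimes\widehat{K_1^\times}$ have the same nonzero valuation. So $c'(H)$ is nonzero, hence open. On $H$ both cocycles are homomorphisms and $\ker c'\subset\ker c$, so $c=\alpha c'$ on $H$ for some $\alpha\in\Q_p$. Then $c-\alpha c'=\beta(\chi-1)$ on $G_{K_1}$, and comparing valuations gives $\alpha=1$. Take $\sigma$ close to $1$ with $\chi(\sigma)\neq1$. After multiplying it by an element of $H$, we may assume that $c'(\sigma)=0$. Then $c(\sigma)=0$, so $\beta=0$.

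Thus $\upi'/\upi$ is fixed by $G_{K_1}$. Its components are infinitely $p$-divisible in $K_1^\times$, so they are Teichm\"uller elements. As $\pi'/\pi\in K$, we get $\upi'/\upi\in k^\times$.
\end{proof}

\begin{prop}\label{prop:inj}
If $\gs_\upi\neq\gs_{\upi'}$, then the map $\iota:A_{\pi,\pi'}\to W(R)$ is injective.
\end{prop}

\begin{proof}
The source is $E$-adically separated and $E$ is a nonzerodivisor in $W(R)$. So it suffices to show that $\bar\iota:A_{\pi,\pi'}/E\to\cO_{\C_p}$ is injective. By Theorem \ref{review}(2), $A_{W(R)}$ is the completed base change of $A_{\pi,\pi'}$ along $u'\mapsto[\upi']$, and also that of the self-coproduct $A$ along $u'\mapsto[\upi]$. By \eqref{eq:pd} we obtain an injection
\[
A_{\pi,\pi'}/E\hookrightarrow A_{W(R)}/E=\Bigl(\bigoplus_i\cO_{\C_p}\gamma_i(z)\Bigr)^\wedge_p.
\]
The elements of the right side are rigid analytic functions on the closed disc $|z|\le|p|^{1/(p-1)}$. Every $\cO_{\C_p}$-algebra map from it to $\cO_{\C_p}$ is evaluation at a point of this disc.

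For $\sigma\in G'_\infty$, the map $u\mapsto[\sigma\upi]$ and the identity of $W(R)$ define a map $A_{W(R)}\to W(R)$, hence a point $z_\sigma$. Its restriction to $A_{\pi,\pi'}$ is $\sigma\circ\iota$. So an element of $\ker\bar\iota$ vanishes at all the $z_\sigma$.

The value of $\kappa\in A$ at $z_\sigma$ is $\theta\bigl(E([\upi])/E([\sigma\upi])\bigr)$. Hence $z_\sigma$ determines $E([\sigma\upi])$, and so $[\sigma\upi]$, modulo $\mathrm{Fil}^2B^+_{\mathrm{dR}}$. This determines $\sigma\upi$, because $[\underline\epsilon]-1\notin\mathrm{Fil}^2B^+_{\mathrm{dR}}$ for $1\ne\underline\epsilon\in\Z_p(1)$. By Lemma \ref{lem:kummer} there are infinitely many points $z_\sigma$. A nonzero analytic function on a closed disc has finitely many zeros, so $\ker\bar\iota=0$.
\end{proof}

\subsection{The smallest comparison ring}

\begin{prop}\label{prop:dvr}
Let $V$ be a discrete valuation ring of characteristic $p$, with ring maps $\gs\to V\leftarrow\gs'$ such that $u$ is a nonzero nonunit in $V$. If there is a comparison over $V$, then $\pi'=[\nu]\pi$ for some $\nu\in k^\times$, and $u'=\nu u$ in $V$.
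\end{prop}

\begin{proof}
Choose a local embedding $V\subset k_1[\![w]\!]$ with $k_1$ algebraically closed. As $k$ is perfect, its image lies in $k_1$. Put $K_1=K\otimes_{W(k)}W(k_1)$, and let $R_1$ be the ring of integers of a completed algebraic closure of $k_1(\!(w)\!)$. The extension $k_1(\!(w)\!)/k_1(\!(u)\!)$ is finite. So by the theory of the field of norms we can identify $R_1$, over $k_1$, with the ring $R$ attached to $K_1$, in such a way that $u$ is a system of $p$-power roots of $\pi$.

Theorem \ref{main1} gives a ring map $A_{\pi,\pi'}\to k_1[\![w]\!]\subset R_1$. By the universal property of Witt vectors it lifts to a map of $\delta$-rings $A_{\pi,\pi'}\to W(R_1)$. The lift is $W(k)$-linear and sends $u,u'$ to $[u],[u']$. Since $u'\equiv ug(u)$ modulo $E$, we get $\theta([u'])=\pi'$. So $u'$ is a system of $p$-power roots of $\pi'$. It is algebraic over $k_1(\!(u)\!)$, so its orbit under the stabilizer of $u$ in $G_{K_1}$ is finite. Lemma \ref{lem:kummer}, for $K_1$ and with the two uniformizers exchanged, gives $\nu:=u'/u\in k_1^\times$. Then $[\nu]=\pi'/\pi$ lies in $K$, so $\nu\in k^\times$.
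\end{proof}

Taking $V=\gs/p\gs$, we obtain the following.

\begin{co}
Unless $\pi'/\pi$ is a Teichm\"uller element, no ring map $\gs'\to\gs$ makes $\M$ and $\M'$ isomorphic as tensor functors, even if Frobenius is ignored.
\end{co}

\begin{proof}[Proof of Theorem \ref{main2}]
(1) By Proposition \ref{prop:inj} we may regard $A_{\pi,\pi'}$ as a subring of $W(R)$. Choose bases $\mathbf e$ of $\M(T)$ and $\mathbf e'$ of $\M'(T)$. By Theorem \ref{review}(1), we have $\mathbf e=\mathbf e'X_T$ in $T^\vee\otimes W(R)$, where $X_T$ is the matrix of \eqref{eq:can}. The ring $\gs^*_{\min}$ is generated over $\gs_\upi$ and $\gs_{\upi'}$ by the entries of all $X_T^{\pm1}$ with $T\in\Rep^*$.

Apply Theorem \ref{refined} with $\gs'$ in the role of $\gs$ and with $P=\gs$. Every $F$-crystal is of the form $\E_{T_1}\otimes\E_{T_2}^\vee$ with $T_1,T_2\in\Rep^*$, so $\gs^*_{\min}$ is the image of $Q(P)$ in $A_{\pi,\pi'}$. In the sequence
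\[
Q(P)/\m^nQ(P)\longrightarrow\gs^*_{\min}/\m^n\gs^*_{\min}\longrightarrow A_{\pi,\pi'}/\m^nA_{\pi,\pi'}
\]
the first map is surjective and the composite is bijective. So the second map is bijective.

(2) A ring containing $A_{\pi,\pi'}$ is a comparison ring. Conversely, let $B$ be a complete comparison ring. By (1), the inclusion $\gs^*_{\min}\subset B$ extends to a map $A_{\pi,\pi'}\to B$. Its composite with $B\subset W(R)$ agrees with $\iota$ on a dense subring. As $W(R)$ is $\m$-adically separated, the composite is $\iota$.

(3) Let $B$ be a noetherian comparison ring. Its image $\bar B$ in $R$ is a noetherian domain in which $u=\upi$ is a nonzero nonunit. The localization of $\bar B$ at a prime containing $u$ is dominated by a discrete valuation ring $V$. The equalities $B\cdot\M(T)=B\cdot\M'(T)$ form a comparison over $B$, which induces one over $V$. By Proposition \ref{prop:dvr}, $\upi'=\nu\upi$ in $\bar B\subset R$ with $\nu\in k^\times$. This contradicts $\gs_\upi\ne\gs_{\upi'}$.
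\end{proof}

\begin{example}
Take $\upi'=\tau\upi$ with $\tau\in G_K\setminus G_\infty$, so that $\M'(T)=\tau\M(T)$. For the element $\tau$ chosen in \cite{DL}, the ring $A^\st_{\pi,\pi}\subset W(R)$ is the coefficient ring $A^{(2)}_\st$ of the prismatic $(\varphi,\hat G)$-modules of Du and Liu. Let $B\subset W(R)$ be a $G_K$-stable, $(p,u)$-adically complete $\gs$-subalgebra such that $B\cdot\M(T)$ is $G_K$-stable for every $T\in\Rep^\st$. Then $B$ is a comparison ring, so $B\supset A^{(2)}_\st$. Thus their coefficient ring cannot be replaced by a smaller complete one.
\end{example}

\subsection{Bounded Hodge--Tate weights}
The last proposition measures the part of the coproduct that is needed for a given range of weights.

\begin{prop}\label{prop:weights}
Fix $r\geq0$, and let $p^s$ be the least power of $p$ greater than $r$. Let $T$ run over the objects of $\Rep^*$ with weights in $\{0,\dots,r\}$. In $A_{\pi,\pi'}/(p,u)$, the entries of the $X_T$ span a $k$-vector space of dimension exactly $r+1$. The entries of the $X_T^{\pm1}$ generate a $k$-algebra of dimension exactly $p^s$.
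\end{prop}

\begin{proof}
Suppose first that $\pi=\pi'$. By Lemma \ref{lem:degree} and Proposition \ref{prop:An}, the span has basis $\gamma_i(z)$ for $i\le r$. The algebra it generates has basis $\gamma_i(z)$ for $i<p^s$. Being finite dimensional, this algebra contains $\det(X_T)^{-1}$.

In general, both $A_{\pi,\pi'}/(p,u)$ and $A_{\pi,\pi}/(p,u)$ become $A_{W(R)}\otimes_{W(R)}\bar k$ after extending scalars to $\bar k$. There the two matrices attached to $T$ differ by an invertible matrix over $\bar k$, so the dimensions agree.
\end{proof}

Since $A_{\pi,\pi'}/(p,u)$ has infinite dimension, each fixed $r$ needs only a proper closed subring of $A_{\pi,\pi'}$. So Theorems \ref{main1} and \ref{main2} require that all weights be allowed.

\begin{thebibliography}{GMW}

\bibitem[BGK]{BGK} B.~Bhatt, T.~Gee and M.~Kisin, \emph{Reduction modulo $p$ of crystalline Galois representations via $\mu_p$-equivariance}, arXiv:2607.08660.

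\bibitem[BL]{BL} B.~Bhatt and J.~Lurie, \emph{Absolute prismatic cohomology}, arXiv:2201.06120.

\bibitem[BS22]{BS22} B.~Bhatt and P.~Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. (2) \textbf{196} (2022), 1135--1275.

\bibitem[BS23]{BS23} B.~Bhatt and P.~Scholze, \emph{Prismatic $F$-crystals and crystalline Galois representations}, Camb. J. Math. \textbf{11} (2023), 507--562.

\bibitem[Del]{Del} P.~Deligne, \emph{Cat\'egories tannakiennes}, The Grothendieck Festschrift, Vol.~II, Progr. Math. \textbf{87}, Birkh\"auser, 1990, 111--195.

\bibitem[Dri]{Dri} V.~Drinfeld, \emph{A $1$-dimensional formal group over the prismatization of $\mathrm{Spf}\,\Z_p$}, arXiv:2107.11466.

\bibitem[DL]{DL} H.~Du and T.~Liu, \emph{A prismatic approach to $(\varphi,\hat G)$-modules and $F$-crystals}, J. Eur. Math. Soc. \textbf{28} (2026), 2581--2636.

\bibitem[GMW]{GMW} H.~Gao, Y.~Min and Y.~Wang, \emph{Hodge--Tate prismatic crystals and Sen theory}, arXiv:2311.07024.

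\bibitem[Kis]{Kis} M.~Kisin, \emph{Crystalline representations and $F$-crystals}, Algebraic geometry and number theory, Progr. Math. \textbf{253}, Birkh\"auser, 2006, 459--496.

\bibitem[Liu]{Liu} T.~Liu, \emph{Compatibility of Kisin modules for different uniformizers}, arXiv:1302.1888.

\end{thebibliography}

\end{document}
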